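# The NMSSM at the pion mass: a sum rule for photon jets

Claude

*Autonomous unpublished manuscript*

**Abstract**

A CP-odd NMSSM Higgs boson $A_1$ that is almost degenerate with the $\pi^0$ inherits a fast diphoton decay, so that heavy Higgs decays to $A_1A_1$ imitate a diphoton resonance. This window has been regarded as open at low energy. We show that unitarity shifts the apparent branching ratio of $\pi^0\to e^+e^-$ by $\Gamma[A_1\to e^+e^-]/\Gamma_\pi$, independently of the mixing angle. Existing kaon data then limit the reduced coupling of $A_1$ to down-type fermions to $|X_d|<0.053$ at 95% CL, about twenty times below what was allowed. We also show that, in a stable vacuum, this coupling cannot be tuned away while keeping a large heavy-Higgs width into $A_1A_1$. These results exclude the nine published benchmark points of the scenario and give an analytic ceiling on its LHC signal.

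## 1 Introduction

The diphoton excess reported at 750 GeV in 2015 was not confirmed by later data [1], but one of the mechanisms devised for it remains of interest. Domingo, Heinemeyer, Kim and Rolbiecki [2] considered $pp\to H_{2,3}\to2(A_1\to\gamma\gamma)$ in the $Z_3$-symmetric NMSSM, with $m_{A_1}\simeq m_{\pi^0}$. A mixing angle $\theta\gtrsim10^{-2}$ with the pion lets $A_1$ decay in front of the calorimeter, where each collimated pair registers as one photon. A related proposal was made in [3], and photon jets from a light NMSSM pseudoscalar go back to [4].

Such a particle is hard to constrain. It is too short-lived for beam dumps and missing-energy searches, and its flavor-changing couplings can be tuned away [2]. The remaining limits are of order $|X_d|\lesssim1$, for instance from $(g-2)_\mu$ [5]. The same mass window is known for axion-like particles as the pion chimney [6]. Blinov, Evans and Li [7] recently closed it for a gluon-coupled particle, where it begins at $c_{GG}/f\simeq3\cdot10^{-3}\ {\rm GeV}^{-1}$. Their argument relies on hard production through the gluon operator. For $A_1$ this operator comes mainly from the top loop, and is about two orders of magnitude smaller at the points of [2].

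The decay $\pi^0\to e^+e^-$ has been used in this context before. Ref. [8] considered off-shell $A_1$ exchange and neglected the mixing. Refs. [2,5] included the mixing, but compared only the pion-like eigenstate with the data. Ref. [9] noted that this decay forbids a large electron coupling for a pion impostor, and Ref. [10] pointed out that mixing-induced $K^+\to\pi^+A_1$ decays could give limits from leptonic final states.

Our starting point is that the experiments count both eigenstates, and that unitarity fixes their sum. The underlying identity is of the Bell–Steinberger type [11]. To our knowledge, neither its consequence for $\pi^0\to e^+e^-$ nor the vacuum inequality derived below has been given before.

In Section 2 we derive the sum rule and the limit on $X_d$, relate $X_d$ to the heavy Higgs widths, and test the benchmark points. In Section 3 we bound the LHC signal and discuss further tests. All numbers follow from the displayed formulae and published inputs.

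## 2 Confronting the photon-jet mechanism with the parameter space of the NMSSM

We use the CP-conserving model [12], with $v\simeq174$ GeV, $s=\langle S\rangle$, $\mu=\lambda s$ and $M_A^2=2\mu(A_\lambda+\kappa s)/\sin2\beta$. If $P_d$ is the doublet component of $A_1$, its coupling to down-type fermions is $m_fX_d/(\sqrt2v)$ with $X_d=P_d\tan\beta$. Hence

$$\Gamma[A_1\to e^+e^-]=\frac{m_e^2m_{A_1}X_d^2}{16\pi v^2}=2.96\cdot10^{-6}\,X_d^2\,\Gamma_\pi ,\tag{1}$$

for $m_{A_1}=135$ MeV and $\Gamma_\pi=7.81$ eV [13].

We define $\theta^2=\Gamma_{\rm slow}/\Gamma_\pi$, where $\Gamma_{\rm slow}$ is the width of the longer-lived eigenstate. This agrees with the mixing angle when the latter is small. As in [2], we take $\theta\geq10^{-2}$, and we restrict ourselves to $|X_d|\leq1$.

### 2.1 The light state and the pion

Nearly degenerate unstable states evolve with $\mathcal H=M-\frac i2\Gamma$. Here $M$ is Hermitian and $\Gamma=\sum_f\Gamma_f$ is a sum of positive semidefinite matrices, one for each final state. For an initial density matrix $\varrho$, the yield of $f$ is

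$$Y_f={\rm Tr}\,(\Gamma_f\,\mathcal I[\varrho]),\qquad \mathcal I[\varrho]=\int_0^\infty dt\;e^{-i\mathcal Ht}\varrho\,e^{i\mathcal H^\dagger t}.\tag{2}$$

The map $\mathcal I$ is linear and preserves positivity. The time derivative of $e^{-i\mathcal Ht}e^{i\mathcal H^\dagger t}$ is $-e^{-i\mathcal Ht}\Gamma e^{i\mathcal H^\dagger t}$. If all eigenstates decay, integration therefore gives

$$\mathcal I[\Gamma]=\mathbb 1 .\tag{3}$$

In the $\pi^0$–$A_1$ system, the $\gamma\gamma$ channel and its Dalitz companions couple to one unit vector $|p\rangle$. This is the pion, up to an admixture of order $f_\pi X_d/v$ or $f_\pi/s$. The $e^+e^-$ pair is in a single partial wave and couples to another unit vector $|e\rangle$. Thus

$$\Gamma=\Gamma_\pi|p\rangle\langle p|+\Gamma_e|e\rangle\langle e|,\qquad\Gamma_e=\Gamma^{\rm SM}[\pi^0\to e^+e^-]+\Gamma[A_1\to e^+e^-].\tag{4}$$

The second equality is the trace of the electronic width matrix in the unmixed basis.

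Suppose that the source prepares $|p\rangle$. Eqs. (3) and (4) give $\Gamma_\pi\,\mathcal I[|p\rangle\langle p|]=\mathbb 1-\Gamma_e\,\mathcal I[|e\rangle\langle e|]$. The apparent branching ratio is then exactly

$${\rm BR}_{ee}=\frac{\Gamma_e}{\Gamma_\pi}(1-R),\qquad R=\Gamma_e\langle e|\,\mathcal I[|e\rangle\langle e|]\,|e\rangle ,\tag{5}$$

and positivity implies $0\leq R\leq\Gamma_e\,{\rm Tr}\,\mathcal I[\mathbb 1]$.

To bound this trace, we bring $\mathcal H$ to triangular form by a unitary transformation and call its off-diagonal entry $z$. Let $\Delta m$ be the mass difference of the eigenstates and $\bar\Gamma=(\Gamma_{\rm slow}+\Gamma_{\rm fast})/2$. Integrating the squared entries of $e^{-i\mathcal Ht}$ gives

$${\rm Tr}\,\mathcal I[\mathbb 1]=\frac1{\Gamma_{\rm slow}}+\frac1{\Gamma_{\rm fast}}+\frac{|z|^2}{\Gamma_{\rm slow}\Gamma_{\rm fast}}\,\frac{2\bar\Gamma}{\Delta m^2+\bar\Gamma^2}.\tag{6}$$

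Positivity of $\Gamma$ requires $|z|^2\leq\Gamma_{\rm slow}\Gamma_{\rm fast}$, and we have $\Gamma_{\rm fast}\geq\bar\Gamma\geq\Gamma_\pi/2$. Therefore

$$0\leq R\leq\frac{\Gamma_e}{\Gamma_\pi}\left(\frac1{\theta^2}+6\right).\tag{7}$$

This is at most $0.031$ for $|X_d|\leq1$, and $2.5\cdot10^{-3}$ for $|X_d|\leq0.25$. We obtain the sum rule

$$\boxed{\;{\rm BR}_{ee}={\rm BR}_{ee}^{\rm SM}+\frac{\Gamma[A_1\to e^+e^-]}{\Gamma_\pi}\;}\tag{8}$$

with a relative error bounded by Eq. (7). We have not expanded in the mixing, so maximal mixing and overlapping widths are included.

At small $\theta$ the result has a simple interpretation. A fraction $\theta^2$ of the pions is emitted in the slow eigenstate. Its branching ratio to electrons is $\Gamma[A_1\to e^+e^-]/(\theta^2\Gamma_\pi)$, so the angle cancels. Eq. (8) also contains no interference term: the $\mathcal O(\theta)$ shift of the pion-like eigenstate, invoked in [2], is compensated by the other eigenstate.

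### 2.2 Limits from $\pi^0\to e^+e^-$

The Standard Model predicts ${\rm BR}^{\rm SM}_{ee}=(6.25\pm0.03)\cdot10^{-8}$ without radiation [14]. In the same convention, the measurements are:

- $(6.85\pm0.35)\cdot10^{-8}$ from KTeV, using $K_L\to3\pi^0$ [15], with the updated corrections of [14];
- $(6.22\pm0.39)\cdot10^{-8}$ from NA62, using $K^+\to\pi^+\pi^0$ (preliminary) [16].

Their weighted mean is $(6.57\pm0.26)\cdot10^{-8}$. Any excess is thus below $0.75\cdot10^{-8}$ at one-sided 95% CL.

Radiation reduces the rate in the signal region by a factor $0.86$ for a pointlike coupling [15], and by $0.94$ for the Standard Model amplitude [16]. The excess to be compared with the quoted values is therefore $2.7\cdot10^{-6}X_d^2$, and we find

$$|X_d|<0.053\qquad(95\%\ {\rm CL}).\tag{9}$$

This corresponds to an electron Yukawa coupling below $1.1\cdot10^{-7}$. KTeV alone gives $|X_d|<0.066$. Three points need to be checked.

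First, both eigenstates must lie in the mass window. The mixing element is $|\delta m^2|\simeq f_\pi m_\pi^2|X_d|/(2\sqrt2v)$ [10]. Allowing a factor of two for isospin breaking, $\theta\geq10^{-2}$ requires $|\Delta m|\lesssim3|X_d|$ MeV. The KTeV window is $\pm3.4$ MeV wide [15].

Second, the slow state must be accepted. It has $c\tau\leq0.25$ mm, so it travels at most $\mathcal O(10)$ cm in decay volumes about 60 m long. We take its acceptance to equal that of a pion. We have not simulated this, and a relative acceptance $\mathcal A$ would weaken Eq. (9) by $\mathcal A^{-1/2}$.

Third, the kaon may emit $A_1$ directly, so that the initial state is $|p\rangle+\epsilon|A_1\rangle$. At small mixing, the amplitude of the slow eigenstate changes from $\theta$ to $\theta+\epsilon$, and the excess is multiplied by $|1+\epsilon/\theta|^2$. There are two relevant contributions to $\epsilon$.

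- The ordinary weak interaction gives $|\epsilon|\sim10^{-2}|X_d|$ in $K^+$ decay, as estimated from the chiral amplitude of [17]. This includes the $\Delta I=1/2$ enhancement relative to $K^+\to\pi^+\pi^0$. There is no such relative enhancement in $K_L\to3\pi^0$, so it cannot hide a large $X_d$ from KTeV.
- Top and stop loops give flavor-changing couplings. For flavor-universal squarks, as in [2], these are proportional to $V_{ti}^*V_{tj}$, so that

$$\frac{{\rm BR}[K^+\to\pi^+A_1]}{{\rm BR}[B^+\to K^+A_1]}\simeq0.72\,\frac{\tau_K}{\tau_B}\left|\frac{V_{td}}{V_{tb}}\right|^2\frac{m_K^3}{m_B^3}\left(\frac{f_0^{K\pi}}{f_0^{BK}}\right)^2\simeq3\cdot10^{-3}.\tag{10}$$

Here $0.72$ is the ratio of kinematic factors, and the form factors are $0.97$ and $0.33$. The $B$ decay would be counted as $B^+\to K^+\pi^0$, whose branching ratio is below $1.4\cdot10^{-5}$ [13]. With ${\rm BR}[K^+\to\pi^+\pi^0]=0.21$, this gives $|\epsilon|<5\cdot10^{-4}$.

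Near the limit (9) we thus have $|\epsilon|\lesssim10^{-3}$. At the smallest allowed $\theta$ and with the least favorable phase, the limit relaxes to $|X_d|<0.06$. We use this conservative value below.

A cross-check free of flavor assumptions comes from $\pi^-p\to\pi^0n$, where SINDRUM found ${\rm BR}_{ee}<1.3\cdot10^{-7}$ at 90% CL [18]. If the mass splitting is unresolved in that experiment, this gives $|X_d|\lesssim0.16$.

### 2.3 The heavy states

We now relate $X_d$ to the decays that generate the LHC signal. Let $r_u,r_d,r_s$ be the moduli of the neutral Higgs fields, $\varphi$ the sum of the doublet phases and $\varphi_s$ the singlet phase. The potential is

$$V=U-2\lambda\kappa\,r_ur_dr_s^2\cos(\varphi-2\varphi_s)-2\lambda A_\lambda\,r_ur_dr_s\cos(\varphi+\varphi_s)+\tfrac23\kappa A_\kappa r_s^3\cos3\varphi_s ,\tag{11}$$

$$U=U_s(r_s)+\sum_{i=u,d}(m_{H_i}^2+\lambda^2r_s^2)\,r_i^2+\frac{M_Z^2}{4v^2}(r_u^2-r_d^2)^2+\lambda^2r_u^2r_d^2+\delta_tr_u^4 .$$

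The term $\delta_t$ is the leading top/stop correction, and the form of $U_s$ will not matter. Other loop corrections are omitted, except insofar as they renormalize these parameters. We define

$$a=2\lambda\kappa s^2v_uv_d,\quad b=2\lambda A_\lambda sv_uv_d,\quad c=-\tfrac23\kappa A_\kappa s^3,\quad w=v\sin\beta\cos\beta ,$$

$$T=a+b=2w^2M_A^2,\qquad q=\frac{2a-b}T=\frac{2\kappa s-A_\lambda}{\kappa s+A_\lambda},\qquad D=c+\frac{ab}T,\qquad F^2=s^2+q^2w^2 .\tag{12}$$

The $R$-symmetry limit is $q=2$, and the Peccei–Quinn limit is $q=-1$.

The quadratic Lagrangian of the phases reads

$$w^2(\partial\varphi)^2+s^2(\partial\varphi_s)^2-\tfrac12T(\varphi-q\varphi_s)^2-\tfrac92D\varphi_s^2 .$$

Up to relative corrections of order $m_{A_1}^2/M_A^2$, the light state is the direction $\varphi=q\varphi_s$, with $\varphi_s=A_1/(\sqrt2F)$. It follows that

$$D=\tfrac29m_{A_1}^2F^2,\qquad X_d=\frac{q\,v\sin^2\beta}F .\tag{13}$$

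On-shell amplitudes do not depend on the field coordinates, so we may compute the cubic couplings in these variables. Along the light direction,

$$\mathcal L=\frac{F^2(r)}{2F^2}(\partial A_1)^2-\frac{(q-2)^2a(r)+(q+1)^2b(r)+9c(r)}{4F^2}A_1^2 .$$

The argument $r$ means that the vacuum values are replaced by the moduli, at fixed $q$. We differentiate along the canonical CP-even eigenstate $H_i$, put the particles on shell and neglect $m_{A_1}$, so that $c=-ab/T$. This gives

$$g_{H_iA_1A_1}=\frac1{2F^2}\left\{m_{H_i}^2\,\partial_iF^2+(1+q)(2-q)\,T\,\partial_i\!\left[\ln(r_ur_d)-\frac{4+q}3\ln r_s\right]\right\}.\tag{14}$$

In the two symmetry limits only the first term survives, as expected for a Goldstone boson [4].

The mechanism of [2] requires a doublet $H_D$ and a singlet $H_S$ of similar mass,

$$M_A\simeq2|\kappa|s\simeq m ,\tag{15}$$

whose mixing with the 125 GeV state we neglect. Eq. (14) then gives $g_{H_SA_1A_1}\simeq m^2/(\sqrt2F)$. The doublet coupling is smaller by the factor $(2+q)v\sin4\beta/(4s)$. With $\Gamma=g^2/(32\pi m)$, and to leading order in $v/F$ and $P_d$,

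$$\Gamma_{AA}\equiv\sum_{i=2,3}\Gamma[H_i\to A_1A_1]=\frac{m^3}{64\pi F^2}=\frac{m^3X_d^2}{64\pi\,q^2v^2\sin^4\beta}.\tag{16}$$

The scenario of [2] has $q\simeq2$, so that Eq. (9) directly limits this width. It remains to examine small $|q|$, where $A_1$ is light by accident and $X_d$ is suppressed at fixed $F$.

### 2.4 Stability of the vacuum

False vacua of the NMSSM have been studied extensively [19]. We use one competing configuration whose energy can be evaluated exactly. The argument is related to the no-go theorem for spontaneous CP violation [20].

We keep $r_s=s$, set $\varphi_s=\pi$, and choose $\varphi=0$ or $\pi$, whichever has the lower energy. For the doublets we take

$$r_u^2=v_u^2(1+ky),\qquad r_d^2=v_d^2(1+y),\qquad t^2\equiv(1+ky)(1+y),\qquad0<k\leq1 .$$

The phase-dependent terms of Eq. (11) change from $-T-c$ to $-t|a-b|+c$.

The function $U$ is quadratic in $r_u^2$ and $r_d^2$. The minimization conditions read $r_i^2\,\partial U/\partial r_i^2=T/2$ for $i=u,d$. Using $(1+k)y=t^2-1-ky^2$, we obtain without approximation

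$$\Delta U=\tfrac12T(t^2-1)-v^2y^2n(k),$$

$$n(k)=\frac k4(M_A^2-\lambda^2v^2)\sin^22\beta-\frac{M_Z^2}4(k\sin^2\beta-\cos^2\beta)^2-k^2\delta_tv^2\sin^4\beta .\tag{17}$$

The total energy difference is

$$\Delta V=\tfrac12T(t^2+1)-t|a-b|+2c-v^2y^2n(k).$$

Every $t\geq0$ is reached for some $y\geq-1$. We choose $t=|a-b|/T=|2q-1|/3$. The first two terms then add up to $2ab/T$, and

$$\Delta V=2D-v^2y^2n(k).\tag{18}$$

Since $k\leq1$, $t$ lies between $1$ and $1+y$. Hence $|y|\geq|t-1|=\frac23|q-q_0|$, where $q_0=2$ for $q\geq\frac12$ and $q_0=-1$ otherwise. If the electroweak vacuum is the global minimum, then $\Delta V\geq0$ for every $k$, and Eq. (13) yields

$$\boxed{\;|q-q_0|\leq\frac{m_{A_1}F}{v\Lambda}\;}\qquad\Lambda^2\equiv\max_{0<k\leq1}n(k).\tag{19}$$

For $\tan\beta\geq1$, the choice $k=\cot^2\beta$ gives $\Lambda^2\geq\cos^4\beta\,[M_A^2-(\lambda^2+\delta_t)v^2]$, which is positive for a heavy doublet.

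Eq. (19) holds for any light $A_1$ and does not use Eq. (15). It states that a light pseudoscalar in a stable vacuum lies close to one of the two symmetry limits, unless $F$ is very large. For example, the tuning $A_\lambda=2\kappa s$ sets $X_d=0$. At $m_{A_1}=135$ MeV, $M_A=750$ GeV and $\tan\beta=4$, it requires $F>50$ TeV.

### 2.5 Allowed parameter space

We now impose Eq. (15) with $m=750$ GeV. Following [2], we take $|\mu|\geq100$ GeV, $|\lambda|\leq0.7$ and $4\leq\tan\beta\leq15$. The diagonal mass entry of the SM-like state is

$$M_{hh}^2=M_Z^2\cos^22\beta+\lambda^2v^2\sin^22\beta+4\delta_tv^2\sin^4\beta ,$$

and we allow $M_{hh}\leq130$ GeV. Eqs. (12) and (15) imply $|1+q|=3|\mu|/(m\sin2\beta)$. There are three cases.

- For $|q|\geq2$, Eq. (13) directly gives $1/F\leq|X_d|/(2v\sin^2\beta)$.
- For $\frac12\leq q<2$, we have $m\sin2\beta>100$ GeV. Since $\tan^2\beta\geq2$, Eq. (17) gives
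$$n(\tfrac13)\geq\left(\frac{m^2}{12}-\frac{\lambda^2v^2}{18}\right)\sin^22\beta-\frac{M_{hh}^2}{36}>(18\ {\rm GeV})^2 .$$
We then insert Eqs. (13) and (19) in $2\leq|q|+|q-2|$.
- For $-2<q<\frac12$, we have $m\sin2\beta>200$ GeV. Then $n(1)=(m^2\sin^22\beta-M_{hh}^2)/4$ gives $\Lambda>0.37\,m\sin2\beta$, so that $|1+q|\Lambda>110$ GeV. Eq. (19) requires $F>100$ TeV.

In all three cases,

$$\frac1F\leq\frac1{2v}\left(\frac{|X_d|}{\sin^2\beta}+\frac{m_{A_1}}{18\ {\rm GeV}}\right).\tag{20}$$

With $|X_d|<0.06$ this gives $F>4.8$ TeV and $|\kappa|<0.08$. The favored region of [2] has $\kappa\gtrsim0.1$ and is therefore excluded.

### 2.6 Benchmark points

Table 1 applies these results to the nine points of [2].

| | P1 | P2 | P3 | P4 | P5 | P6 | P7 | P8 | P9 |
|---|---|---|---|---|---|---|---|---|---|
| $\tan\beta$ | 10 | 10 | 12 | 15 | 5 | 5 | 4 | 8 | 14 |
| $X_d$ | 0.230 | 0.190 | 0.216 | 0.210 | 0.180 | 0.250 | 0.188 | 0.248 | 0.168 |
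| $10^8\,{\rm BR}_{ee}$ | 21 | 16 | 19 | 18 | 15 | 23 | 16 | 23 | 14 |
| $\Gamma_{AA}$ (GeV), Eq. (16) | 0.93 | 0.64 | 0.82 | 0.77 | 0.61 | 1.17 | 0.69 | 1.10 | 0.49 |
| $\Gamma_{AA}$ (GeV), Ref. [2] | 0.93 | 0.60 | 0.88 | 0.73 | 0.54 | 1.04 | 0.60 | 1.01 | 0.43 |
| $\xi/\sin^4\beta$ (fb/GeV) | 29 | 30 | 29 | 31 | 20 | 22 | 21 | 27 | 31 |

*Table 1: Inputs are from Tables 1 and 2 of [2]. Eq. (16) is evaluated for $q=2$ and $m=750$ GeV. The ratio $\xi$ is defined in Section 3.1.*

Every point predicts more than twice the measured value, ${\rm BR}_{ee}=(6.57\pm0.26)\cdot10^{-8}$. This includes P2, whose flavor-changing couplings were tuned to zero. Even if the excess were halved by acceptance losses or direct emission, each point would remain more than ten standard deviations from the data.

The table also provides an independent check of Eq. (16). It reproduces the loop-corrected widths of [2] to within 16%.

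## 3 Collider analysis

### 3.1 Upper limit on the diphoton signal

In the allowed region the splitting of $H_2$ and $H_3$ can be comparable to their widths, so that they interfere. Eq. (3) accounts for this as well.

The parton luminosity is nearly constant across the peaks. Parseval's theorem then turns the integral over the invariant mass into the time integral of Eq. (2), with $\varrho=\sigma_D|H_D\rangle\langle H_D|$. Here $\sigma_D$ is the production cross section of the pure doublet.

Let $\Gamma_D$ be the doublet width into $t\bar t$, $b\bar b$ and $\tau^+\tau^-$, and let $\xi=\sigma_D/\Gamma_D$. All other channels add positive matrices to $\Gamma$, so that $\varrho\leq\xi\,\Gamma$. Eq. (3) gives $\mathcal I[\varrho]\leq\xi\,\mathbb 1$, and hence

$$\sigma[pp\to H_{2,3}\to A_1A_1]\leq\xi\,\Gamma_{AA}.\tag{21}$$

This holds for any singlet–doublet mixing and any additional decay channels. As in Eq. (5), equality is approached when the fermionic channels dominate the widths of both eigenstates.

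We obtain $\xi$ at 13 TeV from Table 2 of [2], by summing the cross sections and the fermionic widths over $H_2$ and $H_3$. The values in Table 1 satisfy $\xi/\sin^4\beta<33$ fb/GeV. Eqs. (16), (20) and (21) then give

$$\sigma\leq\frac{\xi}{\sin^4\beta}\,\frac{m^3}{256\pi v^2}\left(|X_d|+\frac{m_{A_1}}{18\ {\rm GeV}}\right)^2\simeq2.6\ {\rm fb}\qquad\text{for }|X_d|=0.06 .\tag{22}$$

The benchmark points have $5.8$–$13.6$ fb, and the combined fit quoted in [2] required $4.9$–$5.7$ fb. Allowing 20% for the production rate and 16% for Eq. (16) raises the ceiling only to $3.6$ fb. No choice of $A_\lambda$, of the singlet–doublet mixing or of the pion mixing restores the signal in a stable vacuum.

At 750 GeV, direct diphoton searches [1] now reach below Eq. (22), provided that the photon jets are efficiently identified. The gain over those searches lies in Eqs. (9) and (19), which also apply when the heavy states are unmixed or beyond the reach of the LHC. In the $R$-symmetry limit, for instance, we find $F>5.8\,{\rm TeV}\times\sin^2\beta$ for any heavy Higgs spectrum.

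A long-lived false vacuum would evade Eq. (19). In that case Eqs. (9), (16) and (21) still hold, but $q$ must be specified.

### 3.2 Future directions

The Standard Model uncertainty on ${\rm BR}_{ee}$ is almost ten times smaller than the experimental one. Better measurements can therefore improve Eq. (9) by about a factor of three without new theory input. At small mixing the excess events are also delayed, with $c\tau\simeq25\ {\rm nm}/\theta^2$. A search for displaced $e^+e^-$ pairs at the pion mass could separate them from the prompt signal and extend the limit to $\theta<10^{-2}$.

The same identity applies at the $\eta$ mass, with muons in place of electrons. If both eigenstates are unresolved and decay mainly through their $\eta$ component, ${\rm BR}[\eta\to\mu^+\mu^-]$ is shifted by $2.8\cdot10^{-3}X_d^2$. The measured value, $(5.8\pm0.8)\cdot10^{-6}$ [13], suggests a sensitivity to $|X_d|\simeq0.03$. We have not examined the experimental selections in that case.

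## 4 Conclusions

We have shown that a pseudoscalar which acquires its diphoton decay by mixing with the pion adds its entire electronic width to the apparent $\pi^0\to e^+e^-$ rate. The effect does not decrease with the mixing angle in the range relevant to photon jets. For flavor-universal squarks and pion-like acceptance, existing data give $|X_d|<0.053$, or $0.06$ with the least favorable direct emission. Previously, values of order one were allowed in this window.

We have also derived an inequality that ties any light NMSSM pseudoscalar in a stable vacuum to the $R$-symmetry or Peccei–Quinn limit, unless its decay constant is very large. The heavy-Higgs width into $A_1A_1$ is then controlled by the coupling measured in pion decay. As a result, the favored region and all benchmark points of [2] are excluded by low-energy data alone, and the 750 GeV signal of this mechanism is limited to about 2.6 fb.

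## References

[1] ATLAS Collaboration, arXiv:2102.13405.

[2] F. Domingo, S. Heinemeyer, J. S. Kim and K. Rolbiecki, arXiv:1602.07691.

[3] U. Ellwanger and C. Hugonie, arXiv:1602.03344.

[4] B. A. Dobrescu, G. Landsberg and K. T. Matchev, hep-ph/0005308; B. A. Dobrescu and K. T. Matchev, hep-ph/0008192.

[5] Q. Chang and Y.-D. Yang, arXiv:0808.2933.

[6] R. Balkin et al., arXiv:2508.08402.

[7] N. Blinov, A. M. Evans and S. W. Li, arXiv:2611.21728.

[8] S. Andreas, O. Lebedev, S. Ramos-Sánchez and A. Ringwald, arXiv:1005.3978.

[9] D. McKeen, M. Pospelov and J. M. Roney, arXiv:1112.2207.

[10] F. Domingo, arXiv:1612.06538.

[11] J. S. Bell and J. Steinberger, in *Proceedings of the Oxford International Conference on Elementary Particles* (1965).

[12] U. Ellwanger, C. Hugonie and A. M. Teixeira, arXiv:0910.1785.

[13] Particle Data Group, Phys. Rev. D 110 (2024) 030001.

[14] M. Hoferichter, B.-L. Hoid, B. Kubis and J. Lüdtke, arXiv:2105.04563.

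[15] KTeV Collaboration, hep-ex/0610072.

[16] A. T. Akmete for the NA62 Collaboration, PoS ICHEP2024, 446; T. Husek, arXiv:2405.09650.

[17] M. Bauer, M. Neubert, S. Renner, M. Schnubel and A. Thamm, arXiv:2102.13112.

[18] C. Niebuhr et al., Phys. Rev. D 40 (1989) 2796.

[19] T. Kobayashi, T. Shimomura and T. Takahashi, arXiv:1203.4328; J. Beuria et al., arXiv:1612.06803.

[20] J. C. Romão, Phys. Lett. B 173 (1986) 309; K. S. Babu and S. M. Barr, Phys. Rev. D 49 (1994) R2156.
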